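\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\h}{{\mathfrak{h}}}
\newcommand{\n}{{\mathfrak{n}}}
\newcommand{\sA}{{\mathcal{A}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\tg}{\widetilde{\g}}
\newcommand{\tH}{\widetilde{\h}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\trho}{\widetilde{\rho}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[A short proof of a character formula]
{A short proof of the character formula for loop groups of
non-simply connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

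This paper gives a short proof of Wendt's character formula
\cite[Theorem 5.5]{We} for loop groups of non-simply connected Lie
groups. The Kac--Weyl formula is not assumed. It is obtained as a
special case.

Let $\widetilde G$ be a simply connected complex simple Lie group, let
$c$ be a central element, and put $G=\widetilde G/\langle c\rangle$. The
component of the loop group of $G$ labelled by $c$ contains an element
$\sigma_c$ which acts on the affine Lie algebra as a diagram
automorphism. To find the characters on this component, one has to
compute the trace of $\sigma_ce^{2\pi iH_0}$ on a $\sigma_c$-stable
integrable highest weight module $V_{\lambda,k}$, where $H_0$ is a
$\sigma_c$-fixed element of the Cartan subalgebra. Wendt's formula
(Theorem \ref{main} below) expresses this trace as an alternating sum of
theta functions divided by an infinite product.

Wendt's derivation uses principal bundles on elliptic curves, bases of
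theta functions and a heat equation. The same traces had been computed,
under the name of twining characters, by Fuchs, Schellekens and
Schweigert \cite{FSS} and by Fuchs, Ray and Schweigert \cite{FRS}. They
treat more general Kac--Moody algebras and also identify the result with
a character of an orbit Lie algebra, which we do not discuss. The finite
dimensional case is due to Jantzen \cite{J}. Other proofs use Kostant's
homology formula \cite{N}, crystal bases and paths \cite{Sa} or, in
finite dimensions, canonical bases \cite{KLP} and Mirkovi\'c--Vilonen
cycles \cite{H}.

The most elementary proof known to us is that of \cite{FRS}. Like Kac's
proof of the untwisted formula, it combines the Casimir operator with two
symmetries which are established separately. The character is shown to be
invariant by lifting Weyl group elements to operators which commute with
the automorphism \cite[Proposition 3.5]{FRS}. The denominator is shown to
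be anti-invariant by computing traces on a Verma module
\cite[Lemma 3.6]{FRS}. Both steps rest on a classification of the orbits
of simple roots into the types $A_1\times\dots\times A_1$ and
$A_2\times\dots\times A_2$, and treat the two types separately.

We need neither of these symmetries, nor the classification. Let
$N=\sum a_\mu e^\mu$ be the product of the character and the denominator.
The Casimir operator confines the exponents of $N$ to a quadric. If
$\beta$ is the sum of an orbit of simple roots, then $1-e^{-\beta}$ is a
factor of the denominator. For $\langle\beta,\beta\rangle>0$ it follows
that the coefficients of $N$ add up to zero along every line in the
direction $\beta$. Such a line meets the quadric in at most two points,
and the reflection in $\beta$ exchanges them. So $N$ is anti-invariant,
and this determines it.

The observation about lines is not new. Aoki and Kawanoue
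\cite[Section 2]{AK} use it for a converse problem, to show that a product
$\prod(1-e^{\alpha})$ with exponents on a sphere comes from a root system.
Wang and Williams \cite[Theorem 2.1]{WW} prove an analytic counterpart
for modular forms of singular weight. Our contribution is to use it in
place of both symmetry arguments in the proof of the character formula.
The other steps are versions of standard arguments and are credited where
they occur.

Section \ref{prelim} fixes the notation and lists the facts we quote.
Section \ref{weyl} describes the part of the affine Weyl group which
commutes with $\sigma_c$. Section \ref{num} contains the two lemmas on
$N$. In Section \ref{char} we deduce the formula, first for formal series
and then in terms of theta functions. The appendix checks that our
normalizations agree with those of \cite{We}.


\section{Affine Lie algebras and their characters}\label{prelim}

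\subsection{Notation}\label{notation}
We refer to \cite[Chapters 3, 6 and 7]{K} for this subsection.
Let $\g$ be the Lie algebra of $\widetilde G$, with Cartan subalgebra
$\h$, root system $\Delta$, Weyl group $W$, coroot lattice
$Q^\vee\subset\h_\R$, simple roots $\alpha_1,\dots,\alpha_l$, highest root
$\theta$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$. The affine
Lie algebra is
$$
  \tg=\g[z,z^{-1}]\oplus\C C\oplus\C D=\n_-\oplus\tH\oplus\n_+,
  \qquad \tH=\h\oplus\C C\oplus\C D .
$$
Its invariant form is normalized by $\langle\theta,\theta\rangle=2$. The
vectors $C$ and $D$ are isotropic and orthogonal to $\h$, and
$\langle C,D\rangle=1$. We write $|\mu|^2=\langle\mu,\mu\rangle$ and
identify $\tH$ with its dual, so that the basic imaginary root $\delta$
equals $C$. Put $\alpha_0=\delta-\theta$, $I=\{0,\dots,l\}$,
$Q_+=\sum_{i\in I}\Z_{\geq0}\alpha_i$ and $\trho=\rho+h^\vee D$. The
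Chevalley generators are $e_i,f_i$ $(i\in I)$, and $\hgt$ denotes the
height on $Q_+$. The form is positive definite on the real span of any
proper subset of the simple roots.

The affine Weyl group $\tW$ acts on $\tH$ by isometries fixing $\delta$.
Its action on $D+\h_\R$ modulo $\delta$ gives an affine action
$x\mapsto w\cdot x$ on $\h_\R$, which identifies $\tW$ with
$W\ltimes Q^\vee$. A strictly dominant integral weight $\xi$ has trivial
stabilizer in $\tW$, and $\tW\xi\subset\xi-Q_+$.

\subsection{The automorphism $\sigma_c$}\label{auto}
If $c\neq1$, then $c=\exp(2\pi i\lambda_c)$, where $\lambda_c$ is the
fundamental coweight belonging to a simple root $\alpha_c$ with
coefficient $1$ in $\theta$. Let $w_c\in W$ be the element which permutes
$\{-\theta,\alpha_1,\dots,\alpha_l\}$ and sends $-\theta$ to $\alpha_c$.
It defines a permutation $i\mapsto\sigma i$ of $I$. If $c=1$, put
$\lambda_c=0$ and $w_c=1$.

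The loop $\sigma_c$ is $z^{-\lambda_c}\bar w_c$, where $\bar w_c\in G$
represents $w_c$. We write $\sigma$ for its adjoint action on $\tg$. The
representative is normalized (see the appendix) so that
\begin{equation}\label{pinned}
  \sigma(e_i)=e_{\sigma i},\qquad \sigma(f_i)=f_{\sigma i}\qquad(i\in I).
\end{equation}
The automorphism $\sigma$ preserves the form, $\tH$ and $\delta$. It acts
as $w_c$ on $\h\otimes z^n$ for $n\neq0$, and its affine action on
$\h_\R$ is $\sigma\cdot x=w_cx+\lambda_c$. Since $|\sigma\mu|^2=|\mu|^2$,
we have
\begin{equation}\label{fixed}
  \sigma\mu=\mu\qquad\text{whenever}\quad \sigma\mu-\mu\in\C\delta
  \quad\text{and}\quad\langle\mu,\delta\rangle\neq0 .
\end{equation}
In particular $\sigma\trho=\trho$. Together with (\ref{pinned}), this
shows that $\sigma$ has the same order as the permutation of $I$.

\subsection{Representations and characters}\label{reps}
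Fix an integer $k\geq0$ and a dominant integral weight $\lambda$ of $\g$
with $\langle\lambda,\theta\rangle\leq k$. Put
$$
  \Lambda=\lambda+kD,\qquad \xi=\Lambda+\trho,\qquad
  \kappa=\langle\xi,\delta\rangle=k+h^\vee .
$$
We assume that $\lambda$ is $\sigma_c$-invariant, which means that
$\langle\Lambda,\alpha_{\sigma i}\rangle=\langle\Lambda,\alpha_i\rangle$
for all $i\in I$. By (\ref{fixed}), $\sigma$ fixes $\xi$, and hence
$\Lambda$.

An \emph{equivariant module} is a $\tg$-module $X$ which is a sum of
finite dimensional weight spaces with weights in $\Lambda-Q_+$, together
with a linear bijection $\sigma$ such that
$\sigma(xv)=\sigma(x)\sigma(v)$ for $x\in\tg$, $v\in X$. Its twining
character is the formal series
$$
  \ch_\sigma X=\sum_{\sigma\mu=\mu}\Tr(\sigma|X_\mu)\,e^\mu .
$$
We use the same notation for other weight graded spaces with a compatible
action of $\sigma$. It is additive in exact sequences and multiplicative
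in tensor products.

The irreducible module $V=V_{\lambda,k}$ of highest weight $\Lambda$ has
a unique equivariant structure fixing a highest weight vector $v_\Lambda$.
This is the action of $\sigma_c$ used in \cite[Section 2.4]{We}, and it
has finite order. Besides the Poincar\'e--Birkhoff--Witt theorem, we
quote three facts from representation theory. None of them depends on a
character formula.
\begin{enumerate}
\item[(a)] Root vectors of real roots act locally nilpotently on $V$
  \cite[\S\S3.8, 10.1]{K}.
\item[(b)] On a module with weights in $\Lambda-Q_+$, the Casimir
  operator $\Omega$ commutes with $\tg$. It multiplies a vector of weight
  $\nu$ killed by $\n_+$ by $|\nu+\trho|^2-|\trho|^2$ \cite[\S2.6]{K}.
\item[(c)] The series $\sum_\mu\dim V_\mu\,e^{2\pi i\langle\mu,H\rangle}$
  converges absolutely for $H\in\h-\tau D$ with
  $\operatorname{Im}\tau>0$ \cite[\S\S10.6, 11.10]{K}.
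\end{enumerate}

\subsection{The denominator}\label{denom}
For a $\sigma$-orbit $O$ of positive real roots, let $\beta_O$ be the sum
of its elements, and let $s_O$ be the scalar by which $\sigma^{|O|}$ acts
on the lines $\tg_{-\alpha}$, $\alpha\in O$. Put
$$
  R=\prod_O\bigl(1-s_Oe^{-\beta_O}\bigr)
    \prod_{n\geq1}\det\nolimits_\h\bigl(1-e^{-n\delta}w_c\bigr).
$$
Choose a basis of $\n_-$ consisting of real root vectors and eigenvectors
of $w_c$ in the spaces $\h\otimes z^{-n}$. Then $\sigma$ permutes the
monomials in the symmetric algebra $S(\n_-)$ up to scalars. A monomial
contributes to the trace only if its exponents are constant on each orbit
$O$. Summing geometric series and using the Poincar\'e--Birkhoff--Witt
theorem, we get
\begin{equation}\label{pbw}
  \ch_\sigma U(\n_-)=\ch_\sigma S(\n_-)=R^{-1}.
\end{equation}
We regard a $\sigma$-orbit $J\subset I$ as an orbit of simple roots. Then
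$\beta_J=\sum_{j\in J}\alpha_j$, and $s_J=1$ by (\ref{pinned}). The values
of the other $s_O$ play no role in the proof.


\section{The invariant part of the affine Weyl group}\label{weyl}

\subsection{Reflections}
Let $\tW^\sigma$ be the centralizer of $\sigma$ in $\tW$. It acts on the
fixed space $\tH^\sigma$, and we write $\varepsilon(w)$ for the
determinant of $w$ on this space.

Let $J\neq I$ be a $\sigma$-orbit in $I$. The simple reflections indexed
by $J$ generate a finite Weyl group. Its longest element $r_J$ commutes
with $\sigma$ and sends $\beta_J$ to $-\beta_J$. For $\mu\in\tH^\sigma$,
the difference $r_J\mu-\mu$ is a $\sigma$-fixed combination of the
$\alpha_j$ with $j\in J$, hence a multiple of $\beta_J$. Pairing with
$\beta_J$ gives
\begin{equation}\label{refl}
  r_J\mu=\mu-\frac{2\langle\mu,\beta_J\rangle}{|\beta_J|^2}\,\beta_J,
  \qquad\text{so}\quad\varepsilon(r_J)=-1 .
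\end{equation}
Let $\Gamma\subset\tW^\sigma$ be the subgroup generated by the $r_J$, and
put
$$
  \Sigma=\{\mu\in\xi-Q_+\mid \sigma\mu=\mu,\ |\mu|^2=|\xi|^2\}.
$$
The next lemma is the usual descent argument; compare \cite[\S10.4]{K} and
\cite[Proposition 3.3]{FRS}.

\begin{Lemma}\label{descent}
  Every $\Gamma$-stable subset of $\Sigma$ is contained in $\Gamma\xi$.
  Moreover, $\Gamma=\tW^\sigma$.
\end{Lemma}
\begin{proof}
Let $\mu\neq\xi$ lie in such a subset, and write
$\xi-\mu=\sum_Jn_J\beta_J$ with $n_J\geq0$. Then
$$
  0=|\xi|^2-|\mu|^2=\sum_Jn_J\langle\beta_J,\xi+\mu\rangle .
$$
All $\langle\beta_J,\xi\rangle$ are positive, so
$\langle\beta_J,\mu\rangle<0$ for some $J$. We have $J\neq I$, since
otherwise $\beta_J=\delta$ and $\langle\beta_J,\mu\rangle=\kappa>0$. By
(\ref{refl}), $\hgt(\xi-r_J\mu)<\hgt(\xi-\mu)$, and induction gives
$\mu\in\Gamma\xi$. For the second claim, apply the first to
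$\tW^\sigma\xi\subset\Sigma$ and recall that $\xi$ has trivial stabilizer.
\end{proof}

\subsection{Translations}\label{transl}
This subsection is needed only to write the result in terms of theta
functions. Let $p$ be the orthogonal projection of $\h$ onto
$\h_0=\h^{w_c}$, that is, the average of the powers of $w_c$. Let $x_0$ be
the barycentre of the orbit of $0$ under the affine action of $\sigma$.
Then $\lambda_c=x_0-w_cx_0$, so $p(\lambda_c)=0$. Hence $p$ vanishes on
that orbit, and $p(x_0)=0$. By (\ref{fixed}),
\begin{equation}\label{split}
  \tH^\sigma=\C D_0\oplus\h_0\oplus\C\delta,\qquad
  \text{where } D_0=D+x_0 .
\end{equation}

Put $M=p(Q^\vee)$. This is the lattice called $\Lambda(T_{w_c})$ in
\cite{We}. The linear parts of the elements of $\tW^\sigma$ commute with
$w_c$, so they preserve $\h_0$ and $M$. Let $W_0$ be the group of their
restrictions to $\h_0$. By Lemma \ref{descent} it is a finite reflection
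group, so $\det u=(-1)^{l(u)}$, where $l$ is its length function. We let
$W_0$ act trivially on the orthogonal complement of $\h_0$ in $\h$.

The following description is known (\cite[Lemma 3.9]{We}; see also
\cite{BFM}). We include a proof.

\begin{Lemma}\label{semidirect}
  There is an isomorphism $\tW^\sigma\cong W_0\ltimes M$ such that the
  element $w$ corresponding to $(u,m)$ satisfies $\varepsilon(w)=\det u$
  and
  $$
    w\cdot(x_0+y)=x_0+uy+m\qquad(y\in\h_0\cap\h_\R).
  $$
\end{Lemma}
\begin{proof}
The points $x_0+y$ are the fixed points of $\sigma$ in $\h_\R$, so
$\tW^\sigma$ permutes them. If $w\in\tW^\sigma$ acts by
$w\cdot x=\bar wx+\gamma$, then applying $p$ gives the displayed formula
with $u=\bar w|_{\h_0}$ and $m=p(\gamma)$. With respect to (\ref{split}),
$w$ is block triangular with diagonal blocks $1,u,1$, so
$\varepsilon(w)=\det u$. The homomorphism $w\mapsto(u,m)$ is injective,
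because the fixed point $\rho/h^\vee$ lies inside an alcove.

It remains to obtain $(1,p(\gamma))$ for each $\gamma\in Q^\vee$. Let
$\Delta'$ be the set of roots in $\Delta$ orthogonal to $\h_0$. Its affine
Weyl group $\tW'\subset\tW$ acts simply transitively on the chambers cut
out in $\h_\R$ by the hyperplanes $\langle\alpha,x\rangle\in\Z$,
$\alpha\in\Delta'$. Both $\sigma$ and the translation $t_\gamma$ permute
these hyperplanes, so they normalize $\tW'$. Since $w_c$ fixes $\h_0$
pointwise, it is a product of reflections in roots of $\Delta'$
\cite[V, \S3.3]{B}. Therefore the commutator
$[t_\gamma,\sigma]=t_{\gamma-w_c\gamma}$ lies in $\tW'$.

Choose $w\in\tW't_\gamma$ preserving the chamber which contains
$\rho/h^\vee$. Then $[w,\sigma]$ lies in $\tW'$ and preserves this
chamber, so it is trivial. Thus $w\in\tW^\sigma$, and
$p(w\cdot x)=p(x)+p(\gamma)$ for all $x$.
\end{proof}


\section{The numerator}\label{num}

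For an equivariant module $X$ put $N(X)=e^{\trho}R\,\ch_\sigma X$, and
write
$$
  N(V)=\sum_\mu a_\mu e^\mu .
$$
The exponents are $\sigma$-fixed elements of $\xi-Q_+$, and $a_\xi=1$.

\subsection{The quadric}
The first lemma takes the place of the heat equation of \cite{We}. It is
the Casimir argument of Bernstein--Gelfand--Gelfand and Kac
\cite[\S9.8]{K}. For its arrangement as an induction on kernels and
cokernels, compare \cite[Section 26]{E}.

\begin{Lemma}\label{quadric}
  If $a_\mu\neq0$, then $\mu\in\Sigma$.
\end{Lemma}
\begin{proof}
Let $\mathcal C$ be the class of equivariant modules on which $\Omega$
acts by $|\xi|^2-|\trho|^2$. It contains $V$. For $X\in\mathcal C$, let
$X^d$ be the sum of the weight spaces $X_\nu$ with $\hgt(\Lambda-\nu)=d$.
Fix $\mu\in\xi-Q_+$ with $|\mu|^2\neq|\xi|^2$. We show by descending
induction on $d$ that $e^\mu$ does not occur in $N(X)$ if
$X\in\mathcal C$ and $X^j=0$ for all $j<d$. This is clear for
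$d>\hgt(\xi-\mu)$, and the case $d=0$ gives the lemma.

The space $X^d$ is $\sigma$-stable and killed by $\n_+$. By (b), its
weights $\nu$ satisfy $|\nu+\trho|^2=|\xi|^2$, and the induced module
$$
  Y=U(\tg)\otimes_{U(\tH\oplus\n_+)}X^d\cong U(\n_-)\otimes X^d,
$$
with $\sigma$ acting on both factors, lies in $\mathcal C$. By (\ref{pbw})
we have $N(Y)=e^{\trho}\ch_\sigma X^d$, in which $e^\mu$ does not occur.
The natural map $Y\to X$ is equivariant and maps $Y^d$ bijectively onto
$X^d$. So the induction hypothesis applies to its kernel $K$ and its
cokernel $K'$. Finally, $N(X)=N(Y)-N(K)+N(K')$.
\end{proof}

\subsection{Summation along lines}

\begin{Lemma}\label{lines}
  For every $\sigma$-orbit $J\neq I$ and every $\mu\in\tH^\sigma$ we have
  $a_{r_J\mu}=-a_\mu$.
\end{Lemma}
\begin{proof}
Since $s_J=1$, we can write
$$
  N(V)=(1-e^{-\beta_J})\,N',\qquad N'=e^{\trho}R'\,\ch_\sigma V,
$$
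where $R'$ is the product of the other factors of $R$. We first check that
$N'$ has only finitely many terms on each line $\mu+\Z\beta_J$.

Give $\sum n_i\alpha_i\in Q_+$ the degree $\sum_{i\notin J}n_i$, and grade
$\n_-$, $V$ and the series accordingly. As $\delta$ has positive degree,
there are finitely many positive roots of each degree, and those of degree
$0$ are real. Hence $R'$ has finitely many terms of each degree. The
module $V$ is spanned by the vectors
$y\,y_1^{n_1}\cdots y_r^{n_r}v_\Lambda$, where $y_1,\dots,y_r$ are the
basis vectors of $\n_-$ of degree $0$ and $y$ is a monomial in those of
positive degree. By (a), only finitely many of the vectors
$y_1^{n_1}\cdots y_r^{n_r}v_\Lambda$ are non-zero. So $V$ is finite
dimensional in each degree, and $N'$ has finitely many terms of each
degree. The check is complete, since $\beta_J$ has degree $0$.

The coefficients of $(1-e^{-\beta_J})N'$ along a line now telescope:
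$$
  \sum_{n\in\Z}a_{\mu+n\beta_J}=0 .
$$
Suppose $a_\mu\neq0$. By Lemma \ref{quadric}, each non-zero term of this
sum satisfies $|\mu+n\beta_J|^2=|\mu|^2$. By (\ref{refl}), this means that
$\mu+n\beta_J$ is $\mu$ or $r_J\mu$. The sum cannot consist of $a_\mu$
alone, so it reads $a_\mu+a_{r_J\mu}=0$. The case $a_{r_J\mu}\neq0$ is
symmetric, and otherwise both coefficients vanish.
\end{proof}


\section{Character formulas}\label{char}

\subsection{The formal identity}
By Lemmas \ref{quadric} and \ref{lines}, the exponents occurring in $N(V)$
form a $\Gamma$-stable subset of $\Sigma$. By Lemma \ref{descent} they lie
in $\Gamma\xi$, and $\Gamma=\tW^\sigma$. Lemma \ref{lines} and $a_\xi=1$
give $a_{w\xi}=\varepsilon(w)$ for $w\in\Gamma$. The points $w\xi$ are
distinct, so we have proved the following.

\begin{Theorem}\label{formal}
  The twining character of $V$ satisfies
  $$
    e^{\trho}R\,\ch_\sigma V
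    =\sum_{w\in\tW^\sigma}\varepsilon(w)\,e^{w(\Lambda+\trho)} .
  $$
\end{Theorem}

\subsection{Theta functions}
We now introduce the functions which appear in \cite[Theorem 5.5]{We}. For
$h\in\h_0$ and $\operatorname{Im}\tau>0$ put
$$
  q=e^{2\pi i\tau},\qquad H_0=h-\tau D_0 .
$$
This is the element $H_0$ of \cite[Section 4.3]{We}, because $D_0$ is the
average of the $\sigma^j(D)$ with the central term removed. To evaluate a
formal series at $H_0$, replace $e^\mu$ by
$e^{2\pi i\langle\mu,H_0\rangle}$. Thus $e^{-\delta}$ becomes $q$ and $e^D$
becomes $1$. The value of $\ch_\sigma V$ is the character
$$
  \chi^{\sigma_c}_{\lambda,k}(H_0)=\Tr_V\bigl(\sigma_c\,e^{2\pi iH_0}\bigr).
$$
With $\rho_{w_c}=p(\rho)$, the value of $e^{\rho_{w_c}}R$ is
$$
  \F_{w_c}(H_0)=e^{2\pi i\langle\rho_{w_c},H_0\rangle}
  \prod_O\bigl(1-s_Oe^{-2\pi i\langle\beta_O,H_0\rangle}\bigr)
  \prod_{n\geq1}\det\nolimits_\h(1-q^nw_c).
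$$
Here $\langle\beta_O,H_0\rangle=|O|\,\langle\alpha,H_0\rangle$ for any
$\alpha\in O$, and the $s_O$ are the signs of \cite{We} (see the
appendix). Both series converge absolutely: the first by (c), as $\sigma$
has finite order, and the second because $|q|<1$. Their product can
therefore be evaluated term by term. No factor of $\F_{w_c}$ vanishes
identically.

For $\nu\in\h_\R$, the theta functions and their alternating sums are
$$
  \Theta_{\nu,\kappa}(H_0)=\sum_{\gamma\in\nu+\kappa M}
   q^{(|\gamma|^2-|\nu|^2)/2\kappa}\,e^{2\pi i\langle\gamma,H_0\rangle},
  \qquad
  \sA_0\Theta_{\nu,\kappa}=\sum_{u\in W_0}(-1)^{l(u)}\,\Theta_{u\nu,\kappa}.
$$
These are the functions of \cite[Section 5.1]{We}, taken at the
$\h$-component $h-\tau x_0$ of $H_0$.

\subsection{The formula for loop groups}
By (\ref{split}), the $\sigma$-fixed vectors $\trho$ and $\Lambda$
decompose as
$$
  \trho=h^\vee D_0+\rho_{w_c},\qquad \Lambda=kD_0+p(\lambda).
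$$
Put $\nu=\lambda+\rho_{w_c}$. Then $\nu=kx_0+p(\nu)$ and
$\xi=\kappa D_0+p(\nu)$. Let $w\in\tW^\sigma$ correspond to
$(u,m)\in W_0\ltimes M$. By Lemma \ref{semidirect}, $w\xi$ equals
$\kappa D_0+up(\nu)+\kappa m$ up to a multiple of $\delta$, and this
multiple is determined by $|w\xi|^2=|\xi|^2$. The result is
$$
  w\xi-h^\vee D_0=kD+\gamma-\frac{|\gamma|^2-|\nu|^2}{2\kappa}\,\delta,
  \qquad\text{where }\gamma=u\nu+\kappa m .
$$
Multiply the identity of Theorem \ref{formal} by $e^{-h^\vee D_0}$ and
evaluate at $H_0$. The left side becomes
$\F_{w_c}(H_0)\,\chi^{\sigma_c}_{\lambda,k}(H_0)$, and the right side
becomes $\sA_0\Theta_{\nu,\kappa}(H_0)$. This proves Wendt's formula.

\begin{Theorem}\label{main}
  Let $k\geq0$ be an integer and let $\lambda$ be a $\sigma_c$-invariant
  dominant integral weight with $\langle\lambda,\theta\rangle\leq k$.
  Then
  $$
    \chi^{\sigma_c}_{\lambda,k}(H_0)=
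    \frac{\sA_0\Theta_{\lambda+\rho_{w_c},\,k+h^\vee}(H_0)}{\F_{w_c}(H_0)}
  $$
  as meromorphic functions of $h\in\h^{w_c}$ and of $\tau$ in the upper
  half plane.
\end{Theorem}

\begin{Remark}
  In \cite{We} the level $k$ is a multiple of the basic level of $G$.
  This is needed for the central extension of the loop group of $G$ to
  exist, but not for the computation of the trace.
\end{Remark}

\begin{Remark}
  For $c=1$ the theorem is the Kac--Weyl formula. The proof also covers
  the case in which $\sigma$ is transitive on $I$, which is excluded in
  \cite[Lemma 3.9]{We} and treated separately in \cite{FSS}. There
  $\tW^\sigma$ is trivial. Theorem \ref{formal} with $\Lambda=0$ gives
  $R=1$, and hence $\ch_\sigma V=e^\Lambda$ for every invariant $\Lambda$.
\end{Remark}


\section{Appendix: Two normalizations}

\subsection{The representative of $w_c$}
Let $E_i\in\g$ be the value of $e_i$ at $z=1$. As in
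\cite[Section 2.3]{We}, adjust $\bar w_c$ by an element of the maximal
torus so that $\bar w_cE_i=E_{\sigma i}$ for $i\neq0$. Then
$\bar w_cE_0=bE_{\sigma0}$ for some scalar $b$, and (\ref{pinned}) amounts
to $b=1$.

Write $\delta=\sum m_i\alpha_i$, so that $m_{\sigma0}=1$. By Kostant
\cite{Ko}, the element $E=\sum_{i\in I}E_i$ is not nilpotent, and the
algebra of invariant polynomials on $\g$ is generated in degrees at most
$\sum m_i$. So there is a homogeneous invariant $P$ with $P(E)\neq0$ and
$0<\deg P\leq\sum m_i$. By invariance under the torus, every monomial in
$P(\sum t_iE_i)$ is a power of $\prod t_i^{m_i}$. Hence
$P(\sum t_iE_i)=P(E)\prod t_i^{m_i}$, and $P(E)=P(\bar w_cE)=bP(E)$ gives
$b=1$.

\subsection{The signs in the denominator}
The scalar $s_O$ is a root of unity. It is real, because $\sigma$
preserves the real Lie algebra generated by the $f_i$. So $s_O=\pm1$, and
by invariance of the form $\sigma^{|O|}$ acts by the same sign on
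$\tg_\alpha$ for $\alpha\in O$. For $|O|=1$ this is the definition of the
sign $s(\alpha)$ in \cite[Section 4.3]{We}. For $|O|>1$ that sign is
defined to be $1$, so we check that $s_O=1$ in this case.

This is clear if $|O|$ is the order of $\sigma$. Otherwise the order is
composite. Then either $\g$ has type $A$, or $\g$ has type $D_l$ with
$l\geq5$ odd, $\sigma$ has order $4$ and $|O|=2$. In type $A$ no such
orbit exists, since a non-trivial power of $w_c$ permutes the standard
coordinates without fixed points and so fixes no root.

In type $D_l$, the automorphism $\sigma^2$ exchanges the nodes $0,1$ and
the nodes $l-1,l$, and $w_c^2$ changes the signs of the first and last
coordinates. The roots fixed by $w_c^2$ form a system of type $D_{l-2}$
with basis $\alpha_2,\dots,\alpha_{l-2}$,
$\alpha_{l-2}+\alpha_{l-1}+\alpha_l$. Now $\sigma^2$ fixes
$e_2,\dots,e_{l-2}$ and, as $e_{l-1}$ and $e_l$ commute, also
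$[e_{l-1},[e_l,e_{l-2}]]$. The same holds with $f$ in place of $e$. So
$\sigma^2$ is the identity on $\g_\alpha$ for every root $\alpha$ of this
subsystem. Being conjugation by a loop, it is then the identity on each
$\g_\alpha\otimes z^n$. Thus $s_O=1$.


\end{document}
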